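\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\Fix}{\operatorname{Fix}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Hyperbolic associative submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a compact simply-connected $7$-manifold with holonomy $\G_2$ that contains a closed hyperbolic $3$-manifold as an embedded, totally geodesic associative submanifold. It is obtained by the Joyce--Karigiannis construction from an explicit Calabi--Yau $3$-fold with two real structures, one whose real locus is hyperbolic and one whose real locus fibres over a circle.

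We also show that every compact right-angled hyperbolic polyhedron tiles a totally geodesic associative submanifold of some compact nearly-parallel $\G_2$-manifold. These associatives have uniformly bounded volume and unbounded topology.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A $\G_2$-structure on a $7$-manifold $M$ is a $3$-form $\varphi$ with stabiliser $\G_2$ at each point. It determines a metric, and an oriented $3$-fold $L \subset M$ is \emph{associative} if
\begin{equation*}
\varphi|_L = \mathrm{vol}_L .
\end{equation*}
If $\varphi$ is \emph{torsion-free}, meaning closed and coclosed, then compact associatives minimise volume in their homology classes. They are the objects that Joyce \cite{JoyCount} and Doan--Walpuski \cite{DW} propose to count. If $\varphi$ is \emph{nearly-parallel}, meaning $d\varphi = 4 *_\varphi \varphi$, then associatives are the links of Cayley cones.

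In both settings one would like to know which closed $3$-manifolds occur. If $M$ may be incomplete, then all orientable ones occur for torsion-free structures, by work of Robles and Salur \cite{RS}. If $M$ is compact, the known list is short.

In the nearly-parallel case, Lotay \cite{Lot} and Kawai \cite{Kaw} found homogeneous and ruled examples in the round and squashed $7$-spheres. Ball and Madnick \cite{BM} showed that the Berger space contains compact immersed associatives of infinitely many topological types, namely circle bundles over surfaces of every genus. In compact manifolds with holonomy $\G_2$, Joyce \cite[\S12.6]{JoyBook} obtained associatives as fixed loci of involutions, and Corti--Haskins--Nordstr\"om--Pacini \cite{CHNP} found rigid copies of $S^1 \times S^2$. Dwivedi--Platt--Walpuski \cite{DPW} produced examples in generalised Kummer constructions, and Bera \cite{Bera} added rigid copies of $S^3$, $\mathbb{RP}^3$ and $\mathbb{RP}^3 \# \mathbb{RP}^3$.

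Hyperbolic manifolds, the richest class in $3$-dimensional topology, are absent from these works. There is also an obstruction to the most obvious approach. The building blocks of twisted connected sums are uniruled, and Viterbo and Eliashberg \cite[\S1.7]{EGH} proved that a smooth uniruled $3$-fold contains no closed hyperbolic Lagrangian.

\subsection{Results and Methods}

We call a closed $3$-manifold \emph{hyperbolic} if it admits a metric of constant curvature $-1$. No claim is made about the induced metric. Our main result is:

\begin{ithm}[\ref{thm:G2}]\label{ithm:G2}
There is a compact simply-connected $7$-manifold with holonomy equal to $\G_2$ that contains a closed hyperbolic $3$-manifold as an embedded, totally geodesic associative submanifold.
\end{ithm}

The associative is made of sixteen copies of a right-angled polyhedron with twelve pentagonal and ten hexagonal faces. It first appears in \S\ref{sect:CY} as the real locus of a Calabi--Yau $3$-fold $X$, a double cover of a toric variety. Delaunay \cite{Del} showed that the real locus of a smooth projective toric $3$-fold is never hyperbolic. We get around this by choosing the signs in the branch equation, in the spirit of Viro's patchworking \cite{Viro}, so that two regions of the moment polytope are cut away. In particular, a $3$-fold with hyperbolic real locus need not be of general type; compare \cite[Question 2.5]{Kol}.

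The product $S^1 \times X$ has holonomy only $\mathrm{SU}(3)$. To reach $\G_2$, we divide by an involution and resolve the quotient, as proposed by Joyce and Karigiannis \cite[\S7.5]{JK}. This requires a nowhere vanishing harmonic $1$-form on the fixed locus, for a metric that is not explicit. We therefore design $X$ to have a second real structure, whose real locus lies over a circle of smooth fibres of a K3 fibration. In \S\ref{sect:G2} the $1$-form is obtained by collapsing the fibres. This idea is due to Chiu, Platt and Spicer \cite{CPS}. Their theorem concerns Lefschetz fibrations and ours has reducible fibres, so we give a short separate proof. The first real structure then survives as an involution of the resolution, and its fixed locus is the associative.

In \S\ref{sect:NP} we turn to the nearly-parallel case, where the polyhedron can be prescribed.

\begin{ithm}[\ref{thm:NP}]\label{ithm:NP}
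There is a constant $V$ with the following property. For each compact right-angled polyhedron $P \subset \Hy^3$, some compact simply-connected nearly-parallel $\G_2$-manifold contains an embedded, totally geodesic associative of volume at most $V$ that is diffeomorphic to a hyperbolic manifold tiled by sixteen copies of $P$.
\end{ithm}

Consequently, no bound for the topology of an associative in terms of its volume holds uniformly over all nearly-parallel $\G_2$-manifolds. The ambient spaces in Theorem \ref{ithm:NP} depend on $P$. They are toric Sasaki--Einstein manifolds, constructed by Futaki--Ono--Wang \cite{FOW}, and the observation that their real loci are special Legendrian is due to Moriyama \cite{Mor}.

\section{Involutions and polyhedra}\label{sect:Prelim}

\subsection{Fixed loci}

Every element of order two in $\G_2$ has an associative $3$-plane as its fixed space. This gives the following fact, which does not depend on the torsion of $\varphi$.

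\begin{prop}[{\cite[Proposition 10.8.1]{JoyBook}}]\label{prop:Fix}
Let $M$ be connected, and let $\kappa \neq \mathrm{id}$ be an involution of $M$ preserving $\varphi$. If $\Fix(\kappa)$ is non-empty, then it is an embedded, totally geodesic associative submanifold.
\end{prop}

\subsection{Reflection manifolds}

\begin{definition}
Let $P$ be a simple $3$-polytope and let $G \cong \Z_2^4$. A \emph{colouring} $\lambda$ assigns an element of $G$ to each face of $P$, so that the colours generate $G$ and the three colours at each vertex are independent. We set
\begin{equation*}
Y(P,\lambda) = (G \times P)/\!\sim,
\end{equation*}
where $(g,p) \sim (g',p)$ if $g - g'$ is in the span of the colours of the faces containing $p$.
\end{definition}

Suppose that $P$ is a compact right-angled polyhedron in $\Hy^3$, with reflection group $W$. A colouring defines a surjection $W \to G$. Every finite subgroup of $W$ is conjugate into a vertex group, so the kernel $\Gamma$ is torsion-free, and
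\begin{equation}\label{eq:Lobell}
Y(P,\lambda) \cong \Hy^3/\Gamma .
\end{equation}
This construction goes back to L\"obell, Vesnin and Davis--Januszkiewicz; see \cite{BEMPP}. Homeomorphic $3$-manifolds are diffeomorphic, so it suffices to identify our examples with some $Y(P,\lambda)$ topologically.

We will use the following consequence of theorems of Pogorelov, Andreev and Do\v{s}li\'c.

\begin{thm}[\cite{Dos,BEMPP}]\label{thm:Fullerene}
A simple $3$-polytope whose faces are all pentagons or hexagons is combinatorially equivalent to a compact right-angled polyhedron in $\Hy^3$.
\end{thm}

\subsection{Toric varieties}\label{ssect:Toric}

We follow \cite{Ful}. For a toric variety $B$, let $B_+$ be the closure of the positive real part of the torus. If $B$ is a $3$-fold with complete simplicial fan, then each maximal cone gives a chart $[0,\infty)^3$ on $B_+$. The cubes $[0,1]^3$ in these charts fit together to identify $B_+$ with the simple polytope combinatorially dual to the fan. Its faces are the non-negative parts of the toric divisors.

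\section{A Calabi--Yau $3$-fold with two real structures}\label{sect:CY}

\subsection{The toric base}

Define $h_k \in \Z^2$, for $k \in \Z_6$, by
\begin{equation*}
h_0 = (1,0), \qquad h_1 = (1,1), \qquad h_2 = (0,1), \qquad h_{k+3} = -h_k .
\end{equation*}
Let $\Delta = [-1,1] \times \operatorname{conv}\{h_k\}$, a hexagonal prism. Its boundary lattice points are
\begin{equation*}
a_\pm = (\pm 1,0,0), \qquad v_{j,k} = (j,h_k) \quad (j = -1,0,1).
\end{equation*}
The prism is reflexive. Its dual $\Delta^\circ$ is a hexagonal bipyramid, whose vertices correspond to the monomials
\begin{equation*}
x^{\pm 1}, \qquad y^{\pm 1}, \qquad z^{\pm 1}, \qquad (y/z)^{\pm 1}
\end{equation*}
in the standard coordinates $(x,y,z)$ of the torus.

We triangulate $\partial \Delta$ as follows. Cone each hexagon from its centre $a_\pm$. Cut the rectangle $Q_k = [-1,1] \times [h_k,h_{k+1}]$ into two squares along the middle edge $v_{0,k}v_{0,k+1}$. Finally, for $j = -1,0$, add the diagonals
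\begin{equation}\label{eq:Diag}
v_{j,k}\,v_{j+1,k+1} \ \text{ if } k = 0,2,3,5, \qquad\qquad v_{j+1,k}\,v_{j,k+1} \ \text{ if } k = 1,4.
\end{equation}
Let $\Sigma$ be the fan over this triangulation, and let $B$ be its toric variety. The map $\rho = \operatorname{diag}(1,-1,-1)$ fixes $a_\pm$ and sends $v_{j,k}$ to $v_{j,k+3}$, so it acts on $B$.

\begin{prop}\label{prop:B}
The variety $B$ is smooth and has a $\rho$-invariant ample toric divisor. The function $z$ extends to a morphism $B \to \CP^1$ with reduced fibres. Over $\C^*$, this is the projection $S \times \C^* \to \C^*$, where $S$ is a smooth complete toric surface.
\end{prop}

\begin{proof}
Each triangle contains no lattice points besides its vertices and lies at lattice distance one from the origin. Hence $B$ is smooth.

Put $(d_0,\ldots,d_5) = (0,-1,1,0,-1,1)$. Let $\psi$ be the $\rho$-invariant function that is linear on each cone of $\Sigma$ and satisfies
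\begin{equation*}
\psi(a_\pm) = 0, \qquad \psi(v_{j,k}) = 3j^2 + j d_k .
\end{equation*}
Two adjacent triangles in one facet of $\Delta$ always form a parallelogram. Strict convexity across their common edge means that the sum of $\psi$ over the other two vertices exceeds its sum over the ends of the edge. The excess is $3 \mp 2d_k$ for the edge $a_\pm v_{\pm 1,k}$. It is $1$ or $2$ for the diagonals, and $5$ or $4$ for the middle edges. All of these are positive. Adding to $\psi$ a large multiple of the norm with unit ball $\Delta$ makes it strictly convex across the remaining edges as well. This gives the ample divisor.

Each cone of $\Sigma$ lies on one side of the plane where the third coordinate vanishes, so $z$ extends. The cones in that plane form the fan of $S$, with rays $a_\pm, v_{j,0}, v_{j,3}$. All other rays have third coordinate $\pm 1$, so the fibres over $0$ and $\infty$ are reduced.
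\end{proof}

\begin{remark}
If the first rule in (\ref{eq:Diag}) were used for all six rectangles, then every vertex would have valence five or six, but the fan would not be projective. The rectangles $Q_1$ and $Q_4$ undo this twisting. The real locus below will not see their triangulations.
\end{remark}

\subsection{The double cover}

For real $c > 10$, set
\begin{equation}\label{eq:f}
f = c + x + \frac1x + 2\left(y + \frac1y\right) + \frac{y}{z} + \frac{z}{y} - z - \frac1z , \qquad F(x,y,z) = f(x^2,y^2,z^2).
\end{equation}
We exclude the finitely many $c$ for which $0$ is a critical value of $f$ on $(\C^*)^3$. The Newton polytope of $F$ is $2\Delta^\circ$, so $F$ is a section of $K_B^{-2}$. Define $X$, in the total space of $K_B^{-1}$, by
\begin{equation*}
w^2 = F(x,y,z).
\end{equation*}
Since $F$ is real and $\rho$-invariant, $X$ has commuting anti-holomorphic involutions
\begin{equation*}
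\sigma(x,y,z,w) = (\bar x, \bar y, \bar z, \bar w), \qquad \tau(x,y,z,w) = (\bar x, 1/\bar y, 1/\bar z, \bar w).
\end{equation*}

\begin{prop}\label{prop:X}
The variety $X$ is a smooth, simply-connected projective $3$-fold. Moreover:
\begin{enumerate}
\item There is a holomorphic volume form $\Omega$ on $X$ with $\sigma^*\Omega = \tau^*\Omega = \overline{\Omega}$.
\item There is a K\"ahler class $H$ on $X$ with $\sigma^*H = \tau^*H = -H$.
\item The map $z \colon X \to \CP^1$ is a submersion with K3 fibres over the circle $|z| = 1$.
\item The set $\Fix(\tau)$ is non-empty and lies over this circle.
\end{enumerate}
\end{prop}

\begin{proof}
On a boundary orbit of $B$, the section $F$ is given by its terms on a proper face of $2\Delta^\circ$. Every such face is a simplex, so these terms have affinely independent exponents, and their sum vanishes transversally or not at all. On the open orbit, $F$ vanishes transversally by the choice of $c$. Thus the branch divisor is smooth, and so is $X$. By adjunction,
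\begin{equation*}
\Omega = \frac{1}{w}\,\frac{dx}{x} \wedge \frac{dy}{y} \wedge \frac{dz}{z}
\end{equation*}
is a holomorphic volume form, and it satisfies (1). For (2), pull back the ample class of Proposition \ref{prop:B} by the finite map $X \to B$.

If $|z| = 1$, then the restriction of $F$ to $S \times \{z\}$ is
\begin{equation*}
(c - 2\Re z^2) + x^2 + x^{-2} + \beta y^2 + \bar\beta y^{-2}, \qquad \beta = 2 + z^{-2}, \quad 1 \leq |\beta| \leq 3 .
\end{equation*}
The non-constant part has critical values $\pm 2 \pm 2|\beta|$, and the constant term exceeds $8$. On the boundary orbits of $S$, this section restricts to non-zero monomials or binomials. It therefore cuts out a smooth curve in $|{-2K_S}|$, and the double cover branched along that curve is a K3 surface. This proves (3). Statement (4) holds because $F(1,1,1) > 0$ and $z \circ \tau = 1/\bar z$.

Finally, $F$ does not vanish identically on any component of a fibre of $B \to \CP^1$. Hence every fibre of $X \to \CP^1$ contains a point at which the map is a submersion. By \cite[Lemma 1.5]{Nori}, the fundamental group of a general fibre surjects onto $\pi_1(X)$, so $X$ is simply-connected.
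\end{proof}

\subsection{The real locus}

Let $b_\pm = \pm(0,\frac12,1)$ be the centres of $Q_1$ and $Q_4$. Change the triangulation of $\partial\Delta$ on these two rectangles only, by coning each from its centre to its six boundary edges. Let $\Sigma'$ be the resulting simplicial fan, $B'$ its toric variety, and $P_0$ the dual simple polytope. By (\ref{eq:Diag}), the ten vertices
\begin{equation*}
a_\pm, \quad b_\pm, \quad v_{0,0}, \quad v_{0,3}, \quad v_{1,1}, \quad v_{1,4}, \quad v_{-1,2}, \quad v_{-1,5}
\end{equation*}
of the new triangulation have valence six, and the other twelve have valence five. Thus $P_0$ is a right-angled hyperbolic polyhedron by Theorem \ref{thm:Fullerene}.

Both $\Sigma$ and $\Sigma'$ refine the fan over the faces of $\Delta$. So on both $B$ and $B'$, the monomials of $f$ are sections of a line bundle and have no common zero. They are non-negative on $B_+$ and $B'_+$, where the sign of $f$ is therefore well defined. Let
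\begin{equation*}
R = \{ f \geq 0 \} \subset B_+ .
\end{equation*}

\begin{prop}\label{prop:R}
There is a homeomorphism $R \to P_0$ that sends the part of $R$ on the divisor of each ray of $\Sigma$ to the face dual to that ray, and sends $\{f = 0\}$ to the two faces dual to $b_\pm$.
\end{prop}

\begin{proof}
The varieties $B$ and $B'$ differ only in the orbits whose cones meet the interior of $Q_1$ or $Q_4$. On these orbits the only non-vanishing monomial is $z^{-1}$ or $z$, respectively, so $f < 0$. We may therefore regard $R$ as the subset $\{f \geq 0\}$ of $B'_+ \cong P_0$. Let $E_\pm \subset B'_+$ be the faces dual to $b_\pm$. We will show that $R$ is obtained by removing disjoint collars of $E_+$ and $E_-$.

The function $z$ extends to a continuous map $B'_+ \to [0,\infty]$. By the symmetry $\rho$, it suffices to work where $z \leq 1$. Let $U \subset B'_+$ be the union of the charts of the cones containing $b_+$. This is exactly the set on which the section $z^{-1}$ is non-zero. At a point of $\{z \leq 1\} \setminus U$, the sections $z^{-1}$ and $z = z^2 \cdot z^{-1}$ both vanish, so $f > 0$. On $U$, we have $f < 0$ if and only if $u < 1$, where $u$ is the continuous function
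\begin{equation}\label{eq:u}
u = 1 + zf = z(c - z) + zx + \frac{z}{x} + 2zy + \frac{2z}{y} + y + \frac{z^2}{y} .
\end{equation}
On $U \cap \{z \leq 1\}$, the terms of (\ref{eq:u}) are non-negative and their common zero set is $E_+$.

Consider the flow $(x,y,z) \mapsto (x,sy,s^2z)$, for $s > 0$, generated by $2b_+$. In each chart of $U$, it scales the coordinate defining $E_+$ and fixes the other two. Letting $s \to 0$ gives a retraction $q \colon U \to E_+$, whose fibres are half-lines and which respects the other faces.

Every monomial in (\ref{eq:u}) has positive weight for this flow, and $z(c-z)$ is increasing on $[0,1]$. Hence $u$ increases strictly from $0$ along each fibre of $q$, for as long as $z \leq 1$. Either $z \equiv 0$ on the fibre and $u \to \infty$, or the fibre reaches $z = 1$, where $u \geq c - 1 > 2$. Therefore
\begin{equation*}
(q,u) \colon \{ p \in U \mid z \leq 1, \ u \leq 2 \} \to E_+ \times [0,2]
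\end{equation*}
is a continuous bijection. On its domain, each monomial of $f$ is at most twice the section $z^{-1}$. These monomials have no common zero, so the domain is closed in $B'_+$, and $(q,u)$ is a homeomorphism.

We have found a collar of $E_+$, contained in $\{z < 1\}$ and compatible with the other faces, in which $\{f < 0\}$ is $E_+ \times [0,1)$. Stretching $[1,2]$ onto $[0,2]$ in this collar and in its image under $\rho$ gives the required homeomorphism.
\end{proof}

\begin{prop}\label{prop:Real}
The real locus $\Fix(\sigma)$ is a connected closed hyperbolic $3$-manifold, tiled by sixteen copies of $P_0$.
\end{prop}

\begin{proof}
The group $G = \Z_2^3 \times \Z_2$ acts on $X$ by changing the signs of $x,y,z$ and $w$. Consider a maximal cone of $\Sigma$, with generators $n_1,n_2,n_3$ and affine coordinates $t_1,t_2,t_3$. Over this chart, $w' = t_1t_2t_3\,w$ is a fibre coordinate on $K_B^{-1}$, and $X$ has the equation
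\begin{equation*}
(w')^2 = \tilde f(t_1^2,t_2^2,t_3^2),
\end{equation*}
where $\tilde f$ is the polynomial $t_1t_2t_3 f$. Of the four coordinates $t_1,t_2,t_3,w'$, the element $(n_i,1) \in G$ changes the sign of $t_i$ alone, and $(0,1)$ changes the sign of $w'$ alone.

Thus each $G$-orbit in $\Fix(\sigma)$ has exactly one point with $t_i \geq 0$ and $w' \geq 0$. This condition is independent of the chart, and squaring identifies the set of such points with $R$. The stabiliser of such a point is generated by the elements $(n_i,1)$ for which $t_i = 0$, together with $(0,1)$ if $w' = 0$.

By Proposition \ref{prop:R}, it follows that $\Fix(\sigma) \cong Y(P_0,\lambda)$. Here the face dual to a ray $n$ of $\Sigma$ has colour $(n,1)$, and the faces dual to $b_\pm$ have colour $(0,1)$. Since the cones of $\Sigma$ are unimodular, $\lambda$ is a colouring. Now apply (\ref{eq:Lobell}).
\end{proof}

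\section{Hyperbolic associatives in holonomy $\G_2$}\label{sect:G2}

\subsection{Harmonic $1$-forms}

Let $\omega_{\mathrm{FS}}$ denote the pullback to $X$ of the Fubini--Study form under $z \colon X \to \CP^1$. For $t > 0$, let $\omega_t$ be the Ricci-flat K\"ahler form in the class $H + t^{-1}[\omega_{\mathrm{FS}}]$. By the uniqueness in Yau's theorem,
\begin{equation}\label{eq:Anti}
\sigma^*\omega_t = \tau^*\omega_t = -\omega_t .
\end{equation}

We need two known results. The first is an estimate of Tosatti \cite{Tos}, stated in this form in \cite[Lemma 4.1]{GTZ}, which requires nothing of the singular fibres. Fix a K\"ahler form $\omega_X \in H$. On each compact set disjoint from the singular fibres, there is a constant $C$ such that, for all small $t$,
\begin{equation}\label{eq:Tos}
C^{-1}(\omega_X + t^{-1}\omega_{\mathrm{FS}}) \leq \omega_t \leq C(\omega_X + t^{-1}\omega_{\mathrm{FS}}).
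\end{equation}
The second is a special case of Hein's Liouville theorem.

\begin{thm}[\cite{Hein}]\label{thm:Hein}
Let $Z$ be a K3 surface. A Ricci-flat K\"ahler metric on $\C \times Z$ that is uniformly equivalent to the product of the Euclidean metric and a K\"ahler metric on $Z$ is itself the product of a Euclidean metric and a Ricci-flat metric.
\end{thm}

The next proposition is the analogue for $X$ of \cite[Theorem 1.1]{CPS}.

\begin{prop}\label{prop:Harm}
For all small $t$, the manifold $\Fix(\tau)$ carries a nowhere vanishing $1$-form that is closed and coclosed for the metric induced by $\omega_t$.
\end{prop}

\begin{proof}
Let $Y$ be a component of $\Fix(\tau)$, oriented by $\Re\Omega$. By Proposition \ref{prop:X}, the map $z$ makes $Y$ a fibre bundle over the unit circle. Replacing the circle by a finite cover, we may assume that the fibres are connected. Let $\alpha_t$ be the harmonic representative of the pullback of a generator of $H^1(S^1)$, scaled so that $\max |\alpha_t| = 1$. Then $\alpha_t$ is exact on each fibre, and the flux
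\begin{equation*}
I_t = \int_{\text{fibre}} * \alpha_t
\end{equation*}
does not depend on the fibre.

Take sequences $t_i \to 0$ and $p_i \in Y$. Passing to a subsequence, assume that $p_i \to p$, and let $Z$ be the K3 fibre through $p$. Near $z(p)$, choose a holomorphic coordinate $\zeta$ on $\CP^1$ in which $\tau$ acts by conjugation, and a smooth $\tau$-equivariant trivialisation of the fibration. Stretch the base by writing $\zeta = \zeta(p_i) + \sqrt{t_i}\,\xi$. The complex structures then converge smoothly on compact sets to that of $\C \times Z$.

By (\ref{eq:Tos}), the stretched metrics are uniformly equivalent to a fixed product metric. The local estimates for Ricci-flat K\"ahler metrics give a subsequence converging smoothly on compact sets, and the limit is a product by Theorem \ref{thm:Hein}. Hence $(Y,p_i)$ converges smoothly to a Riemannian product $\R \times Y_0$, where $Y_0$ is a component of $Z \cap \Fix(\tau)$.

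By elliptic estimates, a further subsequence of the $\alpha_{t_i}$ converges smoothly on compact sets to a bounded, closed and coclosed $1$-form on $\R \times Y_0$. This form is exact on $Y_0$, so it is the differential of a harmonic function of at most linear growth. Expanding in eigenfunctions on $Y_0$ shows that the limit is $a\,ds$, where $s$ is arc length on $\R$ and $a$ is constant. Along this subsequence,
\begin{equation}\label{eq:Flux}
|\alpha_{t_i}(p_i)| \to |a|, \qquad |I_{t_i}| \to |a| \operatorname{Area}(Y_0).
\end{equation}

Now suppose that $\alpha_{t_i}$ has a zero for some sequence $t_i \to 0$. Applying (\ref{eq:Flux}) at these zeros, we obtain a subsequence along which $I_{t_i} \to 0$. Applying it again to that subsequence, at points where $|\alpha_{t_i}| = 1$, we find that $|I_{t_i}|$ has a positive limit point. This is a contradiction. Since $\Fix(\tau)$ has finitely many components, the proposition follows.
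\end{proof}

\subsection{The resolution}

\begin{thm}[Joyce--Karigiannis {\cite[Theorem 6.4]{JK}}]\label{thm:JK}
Let $(M,\varphi)$ be a compact torsion-free $\G_2$-manifold, and let $\iota \neq \mathrm{id}$ be an involution preserving $\varphi$. Suppose that $\Fix(\iota)$ is non-empty and carries a nowhere vanishing, closed and coclosed $1$-form. Then gluing in Eguchi--Hanson spaces along $\Fix(\iota)$ gives a compact resolution $N$ of $M/\iota$, with $\pi_1(N) \cong \pi_1(M/\iota)$, that admits torsion-free $\G_2$-structures. Their holonomy is $\G_2$ if $\pi_1(N)$ is finite.
\end{thm}

\begin{thm}\label{thm:G2}
There is a compact simply-connected $7$-manifold $N$ with holonomy $\G_2$ that contains an embedded, totally geodesic associative diffeomorphic to the hyperbolic manifold $Y(P_0,\lambda)$.
\end{thm}

\begin{proof}
Fix $t$ as in Proposition \ref{prop:Harm}, and let $M = (\R/2\pi\Z) \times X$. After multiplying $\Omega$ by a positive constant,
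\begin{equation*}
\varphi = d\theta \wedge \omega_t + \Re\Omega
\end{equation*}
is a torsion-free $\G_2$-structure on $M$. By Proposition \ref{prop:X} and (\ref{eq:Anti}), it is preserved by the commuting involutions
\begin{equation*}
\iota(\theta,p) = (-\theta,\tau(p)), \qquad \kappa(\theta,p) = (\pi - \theta,\sigma(p)).
\end{equation*}
We have $\Fix(\iota) = \{0,\pi\} \times \Fix(\tau)$, and $\kappa$ exchanges the two halves of this set. Put the $1$-form of Proposition \ref{prop:Harm} on the half $\theta = 0$, and its image under $\kappa$ on the half $\theta = \pi$. Theorem \ref{thm:JK} gives a resolution $N$ of $M/\iota$.

The space $M/\iota$ is the quotient of the simply-connected manifold $\R \times X$ by the group generated by $(-\theta,\tau)$ and $(2\pi - \theta,\tau)$. Both generators have fixed points, so the quotient is simply-connected by Armstrong's theorem \cite{Arm}. Thus $N$ is simply-connected and has holonomy $\G_2$.

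We next carry out the construction $\kappa$-equivariantly, as in \cite[\S12.6]{JoyBook}. The proof of Theorem \ref{thm:JK} has two stages. The first produces $N$, a closed $\G_2$-structure on it, and a closed $4$-form close to its Hodge dual. These are obtained by modifying $(M/\iota,\varphi,*\varphi)$ in a small tubular neighbourhood of each component of $\Fix(\iota)$, using only data on that neighbourhood. We make the required choices near $\theta = 0$ and transport them by $\kappa$ to $\theta = \pi$. Then $\kappa$ induces an involution $\tilde\kappa$ of $N$ preserving both forms.

The second stage applies Joyce's existence theorem \cite[Theorem 11.6.1]{JoyBook} to this pair of forms. It adds to the $\G_2$-structure an exact form $d\eta$, where $\eta$ is the limit of an iteration starting from zero. Each step solves a linear equation for the Hodge Laplacian, uniquely modulo harmonic forms, and the equation is determined by the two forms and the previous step. Hence $d\eta$ is $\tilde\kappa$-invariant, and so is the torsion-free $\G_2$-structure.

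It remains to find $\Fix(\tilde\kappa)$. It misses the exceptional set, whose two halves are exchanged. Elsewhere it is the image of $\Fix(\kappa) \cup \Fix(\kappa\iota)$. The map $\kappa\iota$ translates $\theta$ by $\pi$, so it has no fixed points. The set
\begin{equation*}
\Fix(\kappa) = \{ \pm \pi/2 \} \times \Fix(\sigma)
\end{equation*}
has two components, which $\iota$ exchanges. Therefore $\Fix(\tilde\kappa) \cong \Fix(\sigma)$, and the theorem follows from Propositions \ref{prop:Fix} and \ref{prop:Real}.
\end{proof}

\begin{remark}
By Proposition \ref{prop:Fix}, this associative persists under every deformation of the $\G_2$-structure that preserves $\tilde\kappa$. We do not know whether it is rigid, or whether it survives deformations that break the symmetry.
\end{remark}

\section{Hyperbolic associatives in nearly-parallel $\G_2$-manifolds}\label{sect:NP}

\subsection{Lattice polytopes}

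We will need toric cones with an isolated singularity and prescribed combinatorics.

\begin{prop}\label{prop:Lattice}
Every simplicial $3$-polytope is combinatorially equivalent to one with vertices $p_1,\ldots,p_n \in \Z^3$ such that the three vertices of each facet are affinely independent modulo every prime.
\end{prop}

\begin{proof}
Begin with a realisation in which the first coordinates of the vertices are distinct and no facet is parallel to the third axis. These properties and the combinatorial type are unchanged by small perturbations and by rescaling the axes. By scaling each axis by a large factor and rounding, we may therefore choose integer coordinates $p_i = (x_i,y_i,z_i)$ in three successive steps, imposing congruences modulo finitely many primes at each step.

Fix $\ell_0$ larger than the numbers of vertices and facets. By the four colour theorem, label the vertices by $0,e_1,e_2,e_3 \in \Z^3$ so that adjacent vertices have different labels. Require each $p_i$ to be congruent to its label modulo every prime $\ell \leq \ell_0$. This settles the small primes.

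First choose the $x_i$. Then choose the $y_i$ so that also $y_i \equiv i$ modulo each prime $\ell > \ell_0$ dividing some $x_i - x_j$ with $i \neq j$. The points $(x_i,y_i)$ are now distinct modulo every $\ell > \ell_0$.

Each facet projects to a triangle of non-zero area, so these triangles are non-degenerate modulo all but finitely many primes. Let $\ell > \ell_0$ be one of the exceptions. For each facet, the set of $(z_i) \in \mathbb{F}_\ell^n$ that make its vertices collinear is empty or a hyperplane. Fewer than $\ell$ hyperplanes cannot cover $\mathbb{F}_\ell^n$, so we may choose the $z_i$ to avoid them all.
\end{proof}

\subsection{Real loci of toric cones}

\begin{thm}\label{thm:NP}
There is a constant $V$ with the following property. Let $P \subset \Hy^3$ be a compact right-angled polyhedron. Then there are a colouring $\lambda$ of $P$ and a compact simply-connected nearly-parallel $\G_2$-manifold $M$ that contains an embedded, totally geodesic associative $L \cong Y(P,\lambda)$ with $\operatorname{Vol}(L) \leq V$.
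\end{thm}

\begin{proof}
Apply Proposition \ref{prop:Lattice} to the dual of $P$. Let $\nu_i = (p_i,1)$, let $\Lambda \subset \Z^4$ be the lattice they generate, and let $\gamma \in \Lambda^*$ be the last coordinate. The three vectors belonging to a facet are independent modulo every prime. They therefore span a saturated sublattice of $\Z^4$, and hence of $\Lambda$. So the affine toric variety $\mathcal{C}$ defined by $\Lambda$ and the cone on the $\nu_i$ is smooth away from its vertex.

Since $\gamma(\nu_i) = 1$ for all $i$, the theorem of Futaki--Ono--Wang \cite{FOW} (see also \cite{CFO}) gives a $T^4$-invariant Ricci-flat K\"ahler cone metric on $\mathcal{C}$. Let $r$ be its radius and $\omega$ its K\"ahler form. The link $M = \{r = 1\}$ is simply-connected because the $\nu_i$ generate $\Lambda$ \cite{Ler}.

In logarithmic coordinates $u + i\vartheta$ on the open orbit, $\Phi = r^2/4$ is a strictly convex function of $u \in \R^4$. For some constant $A > 0$, the metric and the parallel holomorphic volume form satisfy
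\begin{gather*}
g = \sum \Phi_{ab}\,(du_a\,du_b + d\vartheta_a\,d\vartheta_b), \qquad \Omega = A\,e^{\gamma(u + i\vartheta)} \bigwedge_a d(u_a + i\vartheta_a), \\
\det D^2\Phi = A^2 e^{2\gamma(u)} .
\end{gather*}
The Cayley form $\frac12\omega^2 + \Re\Omega$ induces a nearly-parallel $\G_2$-structure on $M$. Complex conjugation $\vartheta \mapsto -\vartheta$ preserves both $r$ and the Cayley form. By Proposition \ref{prop:Fix}, its fixed locus $L \subset M$ is a totally geodesic associative.

The moment map identifies $\mathcal{C}_+ \cap M$ with a cross-section of the dual cone, which is combinatorially $P$. The $2$-torsion subgroup $G = \Lambda/2\Lambda$ of $T^4$ acts on $L$ with this set as a fundamental domain, and the $i$th face is fixed by $\nu_i$. Thus $L \cong Y(P,\lambda)$, with colours $\nu_i$ modulo $2$.

To bound the volume, we adapt a convexity argument of Wang and Zhu \cite{WZ}. Let $K = \{\Phi \leq 1/4\} \subset \R^4$. Up to a null set, the cone over $L$ consists of sixteen copies of $\{\vartheta = 0\}$, so
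\begin{equation}\label{eq:Vol}
\operatorname{Vol}(L) = 64 A \int_K e^{\gamma(u)}\,du .
\end{equation}
The function $e^{\gamma(u)}$ extends continuously to $\mathcal{C}$ and vanishes off the open orbit. Hence $\gamma$ attains a maximum $m$ on $K$, and the convex sets $K_s = K \cap \{\gamma \geq m - s\}$ are compact. For $s \geq 1$, the set $K_s$ lies in the dilation of $K_1$ by the factor $s$ about a maximum point. Therefore $|K_s| \leq s^4|K_1|$, and
\begin{equation}\label{eq:Layer}
\int_K e^{\gamma(u)}\,du = e^m \int_0^\infty e^{-s}\,|K_s|\,ds \leq 25\,e^m\,|K_1| .
\end{equation}

By John's lemma, after a volume-preserving affine change of coordinates, $K_1$ lies between concentric balls $D_\delta$ and $D_{4\delta}$ of radii $\delta$ and $4\delta$. Since $0 \leq \Phi \leq 1/4$ on $D_\delta$, convexity gives $|\nabla\Phi| \leq 1/(2\delta)$ on $D_{\delta/2}$. The map $\nabla\Phi$ is injective, so
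\begin{equation*}
A^2 e^{2m-2}\,|D_{\delta/2}| \leq \int_{D_{\delta/2}} \det D^2\Phi \; du \leq |D_{1/(2\delta)}| .
\end{equation*}
That is, $Ae^m\delta^4 \leq e$. Since $|K_1| \leq |D_{4\delta}|$, equations (\ref{eq:Vol}) and (\ref{eq:Layer}) now bound $\operatorname{Vol}(L)$ by an absolute constant.
\end{proof}

\begin{remark}
If $P$ has $n$ faces, then $\pi_1(L) = \ker(W \to G)$ surjects onto the kernel of $\Z_2^n \to G$. Hence $\dim H_1(L;\Z_2) \geq n - 4$. The L\"obell polyhedra have arbitrarily many faces, so the associatives of Theorem \ref{thm:NP} realise infinitely many topological types below a fixed volume.
\end{remark}

\end{document}
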